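# The Routing Complexity of Faulty Butterfly, de Bruijn and Shuffle-Exchange Networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study wrapped butterfly, cube-connected-cycles, de Bruijn and shuffle-exchange networks with $N$ vertices, in which each edge is independently open with a fixed probability $p$. A local routing algorithm seeks an open path between two given vertices, and may probe only edges incident with vertices it has already reached. Angel, Benjamini, Ofek and Wieder asked whether, in some family with bounded degree and logarithmic diameter, efficient routing becomes possible as soon as a giant component appears. We show that this happens in all four of these families. For every $p$ at which there is a giant component, two connected vertices can be linked with $O(\log N)$ probes, with probability tending to $1$. (For de Bruijn and shuffle-exchange networks, a vanishing fraction of the pairs of vertices is excluded.) This bound is optimal to within a constant factor. The proof applies Pippenger's second-moment analysis of deep spider-web networks to a network whose crossbars are large pieces of the faulty one.

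## 1. Introduction

This paper concerns the difference between the existence of a path in a randomly damaged network and the ability to find one. The first is the subject of percolation theory (see Grimmett [G3]). The second was studied by Angel, Benjamini, Ofek and Wieder [A2]. They found that the two have the same threshold in the mesh, whose diameter is large, but different thresholds in the hypercube, whose degree is large. They asked whether the thresholds can coincide, at a value bounded away from $1$, in graphs with bounded degree and logarithmic diameter. They proposed de Bruijn, shuffle-exchange and butterfly networks as cases to be analyzed. We shall show that the thresholds coincide in each case, starting from a description that covers them all.

Fix a *base* $b\ge2$, and call the residues modulo $b$ *digits*. A *cell* is a connected simple graph $H$ whose vertices are $b$ *inputs* and $b$ *outputs*, each set numbered by the digits, such that adding $1$ to every number is an automorphism. A cell gives rise to three kinds of network.

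The *infinite network* $\Lambda$ has vertices $(x,t)$, where the *rank* $t$ is an integer and $x=(x_i)_{i\in\mathbf Z}$ is a sequence of digits with finitely many nonzero terms. For each $t$ and each choice of the digits $x_i$ with $i\ne t$, there is a copy of $H$ in *stage* $t$. Its input $a$ is $(x,t-1)$ and its output $a$ is $(x,t)$, where $x_t=a$. The graph $\Lambda$ is connected and vertex-transitive.

The *wrapped network* $W_n$ is defined in the same way, with $t$ and $i$ taken modulo $n$. It has $N=nb^n$ vertices.

The *shift network* $S_n$ has as vertices the $N=b^n$ words of $n$ digits. For each word $w$ of $n-1$ digits, there is a copy of $H$ whose input $a$ is $aw$ and whose output $a$ is $wa$. (Loops and parallel edges are retained.)

If $H$ is the complete bipartite graph between inputs and outputs, then $W_n$ is the wrapped butterfly and $S_n$ is the de Bruijn network. If $b=2$, and $H$ joins each input to the output with the same number and joins the two outputs to each other, then $W_n$ is the cube-connected cycles and $S_n$ is the shuffle-exchange network. For every $H$, both networks have bounded degree and diameter $O(n)=O(\log N)$.

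Each edge will be independently *open* with probability $0<p<1$. The *clusters* of a graph are the components formed by its open edges, and two vertices are *joined* in it if they lie in the same cluster. A copy of $H$ is *intact* if all its edges are open. This has probability $\omega=p^{e_H}$, where $e_H$ is the number of edges of $H$.

Let $\theta=\theta(p)$ be the probability that a given vertex of $\Lambda$ lies in an infinite cluster, and let $p_c=\inf\{p:\theta(p)>0\}$. We have $p_c>0$ because the degree is bounded. We have $p_c<1$ because the vertices reached by moving upward through intact cells form a branching process with mean $b\omega$.

A *local algorithm* is given the network and two vertices $u$ and $v$, and learns whether an edge is open by *probing* it. A vertex has been *reached* if it is joined to $u$ by edges known to be open. The algorithm may probe only edges incident with reached vertices, and it succeeds when it reaches $v$.

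Any fixed route from $u$ to $v$ through about $n$ cells will be broken in many places. The natural remedy is to repair each break within a small subnetwork. For integers $s<t$, a *box* over $(s,t]$ is the union of the cells in stages $s+1,\ldots,t$ whose digits outside $(s,t]$ have prescribed values. Its *height* is $r=t-s$, and it has $b^r$ vertices in each of $r+1$ ranks. Those in rank $s$ are its inputs, those in rank $t$ are its outputs, and both are called *terminals*. Boxes of equal height are isomorphic. Distinct boxes over the same interval are disjoint, and boxes over disjoint intervals have no common edge. Only the terminals of a box are incident with edges outside it.

Let $\tau_r$ be the minimum, over the input-output pairs of a box of height $r$, of the probability that the pair is joined in the box. Section 2 is devoted to the following estimate.

**Theorem 1.1:** *If $\theta(p)>0$, then $\tau=\inf_{r\ge1}\tau_r>0$.*

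An input and an output are separated by $r$ stages, and only one sequence of cells leads directly from one to the other. The theorem therefore depends on paths that cross the box repeatedly. We shall use paths that cross it three times. Unfolded, these resemble the paths of a spider-web network whose depth is three times its scale, and their intersections can be counted by the method of Pippenger [P].

Call every pair of vertices of $W_n$ *regular*. Call a pair $(u,v)$ in $S_n$ *regular* if no word of length $\lfloor n/2\rfloor$ occurs at two different positions in the concatenation $uv$. The irregular pairs form a fraction at most $4n^2b^{-\lfloor n/2\rfloor}$ of all pairs. Our main result is proved in Section 3.

**Theorem 1.2:** *Fix $H$ and $p$ with $\theta(p)>0$. There are constants $C,\delta>0$ and a local algorithm such that the following hold, uniformly over the regular pairs $(u,v)$ in $W_n$ and $S_n$. The vertices $u$ and $v$ are joined with probability at least $\theta^2-O(n^{-\delta})$. Given that they are joined, the algorithm finds an open path between them using at most $Cn$ probes with probability $1-O(n^{-\delta})$.*

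The same proof locates the threshold for a giant component.

**Corollary 1.3:** *For every fixed $H$ and $0<p<1$, the fraction of the vertices of $W_n$ or $S_n$ lying in a largest cluster tends in probability to $\theta(p)$.*

Thus efficient local routing is possible at every $p$ for which there is a giant component, and the common threshold $p_c$ lies strictly between $0$ and $1$. This answers the question of [A2] affirmatively. Since the degree is bounded, almost all pairs are at distance $\Omega(n)$ even when no edge fails. The order of the bound $Cn$ therefore cannot be improved, even by an algorithm that may probe anywhere.

Karlin, Nelson and Tamaki [K] proved that the butterfly has a critical probability for the appearance of a giant component. Easo [E] showed that, for a broad class of finite transitive graphs, this probability is that of the local limit. For the wrapped networks, then, the location of the threshold is not new. Tamaki [T], Leighton, Maggs and Sitaraman [L1], and Cole, Maggs and Sitaraman [C] obtained strong results on emulation and packet routing in butterflies when the fault probability is a sufficiently small constant. We know of no earlier bound polynomial in $\log N$ for local routing in any of these networks throughout the supercritical range.

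Several ideas are borrowed in addition to that of [P]. The relation between $W_n$ and $S_n$ is described by Annexstein, Baumslag and Rosenberg [A3], and their relation to lamplighter graphs such as $\Lambda$ by Grigorchuk, Leemann and Nagnibeda [G2]. Following a fault-free route, and widening the search at each obstacle, is the strategy used for the mesh in [A2]. The chaining of connection probabilities in Lemma 2.1 is a familiar device, used for example by Hutchcroft [H]. The amplification by disjoint subnetworks in Lemma 3.1 has a counterpart for the hypercube in Anastos, Diskin, Lichev and Zhukovskii [A1].

Apart from elementary inequalities, we use two published results. The first is Harris's inequality, that increasing events are positively correlated [G3]. The second is that percolation on a connected, locally finite, transitive, amenable graph almost surely has at most one infinite cluster. This is due to Burton and Keane [B] and Gandolfi, Keane and Newman [G1]; see also Lyons and Peres [L2, Chapter 7].

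## 2. The Second Moment

Throughout this section we assume $\theta>0$. We first obtain an exponentially small lower bound on $\tau_h$ for a single height $h$. We then treat boxes of height $h$ as the crossbars of a larger network.

The *direct route* from an input to an output of a box is the sequence of vertices, one in each rank, obtained by replacing the digits of the input by those of the output from left to right. Consecutive vertices on it lie in a common cell. In particular,
$$\tau_r\ge\omega^r\qquad\text{and}\qquad\tau_{r+i}\ge\omega^i\tau_r.\tag{2.1}$$

**Lemma 2.1:** *There is an $h\ge1$ such that $\tau_h\ge b^{-h/2}$.*

*Proof:* The terminals form a fraction $2/(r+1)$ of the vertices of a box of height $r$, so $\Lambda$ is amenable. By uniqueness of the infinite cluster and Harris's inequality, any two vertices are joined in $\Lambda$ with probability at least $\theta^2$.

Choose $l$ with $\theta^2/2\ge b^{-l/4}$. Extending a box of height $l$ by $j$ stages at each end gives a sequence of boxes that exhausts $\Lambda$ as $j\to\infty$. There are only finitely many input-output pairs, so we can fix $j$ such that each pair is joined in the extended box with probability at least $\theta^2/2$.

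Let $h=ml+2j$, and let $z_0,\ldots,z_h$ be a direct route in a box of height $h$. For $0\le i<m$, the vertices $z_{j+il}$ and $z_{j+(i+1)l}$ are an input and an output of a box of height $l$, whose extension lies in the box of height $h$. The first $j$ and last $j$ cells of the route are all intact with probability $\omega^{2j}$. Harris's inequality now gives
$$\tau_h\ge\omega^{2j}(\theta^2/2)^m\ge\omega^{2j}b^{-h/4}.$$
This is at least $b^{-h/2}$ when $m$ is large. $\square$

Fix this $h$, and put $B=b^h$ and $q=B^{-1/2}$. Consider a box over $(0,r]$, where $r=hk+2$ and $k\ge1$. We write the digits of a vertex as $\alpha x\beta$. Here $\alpha$ and $\beta$ are single digits, and $x$ is a word of $k$ *groups* of $h$ digits, so that each group has $B$ possible values. A box of height $h$ over the positions of one group will be called a *block*.

Fix an input $z$ with digits $\alpha x^0\beta$ and an output $z'$ with digits $\alpha'x^3\beta'$. Choose digits $\alpha^*\ne\alpha'$ and $\beta^*\ne\beta$. Let $M_1$, $M_2$ and $M_3$ be the boxes over $(1,r-1]$ whose first and last digits are
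$$(\alpha^*,\beta),\qquad(\alpha^*,\beta^*)\qquad\text{and}\qquad(\alpha',\beta^*),$$
respectively. These three boxes are disjoint. We name their terminals by the middle words $x$.

Each pair of words $(x^1,x^2)$ determines an *itinerary* from $z$ to $z'$, consisting of three passes.

1. It goes from $z$, through a cell in stage $1$, to input $x^0$ of $M_1$. It then follows the direct route up to output $x^1$ of $M_1$.
2. It turns, through a cell in stage $r$, to output $x^1$ of $M_2$. It then follows the direct route down to input $x^2$ of $M_2$.
3. It turns, through a cell in stage $1$, to input $x^2$ of $M_3$. It then follows the direct route up to output $x^3$ of $M_3$, and goes through a cell in stage $r$ to $z'$.

There are $B^{2k}$ itineraries. Each uses four distinct cells in stages $1$ and $r$. Each also uses $3k$ distinct blocks, and specifies an input and an output in every one of them. We call an itinerary *open* if its four cells are intact and, in each of its blocks, the specified terminals are joined within the block (by any path, direct or not). These $3k+4$ conditions are independent. An open itinerary joins $z$ to $z'$.

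For an itinerary $I$, let
$$\varphi_I(y)=\sum_{I'}y^{\sigma(I,I')},$$
where $\sigma(I,I')$ is the number of blocks used by both $I$ and $I'$.

**Proposition 2.2:** *For $1\le y<B^{2/3}$, we have*
$$\varphi_I(y)\le\frac{B^{2k}\,y^3}{(1-y^{3/2}/B)^2}.$$

*Proof:* Let $I$ correspond to $(x^1,x^2)$, and $I'$ to $(w^1,w^2)$. Let $a$ be the length, in groups, of the longest common prefix of $x^1$ and $w^1$. Let $a'$ be the length of the longest common suffix of $x^2$ and $w^2$.

The $j$-th block on a direct route is determined by the first $j-1$ groups of the output and the last $k-j$ groups of the input. Hence the itineraries share their $j$-th block in $M_1$ only if $j-1\le a$. They share it in $M_3$ only if $k-j\le a'$, and in $M_2$ only if both conditions hold. It follows that
$$\sigma(I,I')\le(a+1)+(\min\{a,a'\}+1)+(a'+1)\le\tfrac32(a+a')+3.$$
At most $B^{k-a}$ words $w^1$ give a specified value of $a$, and at most $B^{k-a'}$ words $w^2$ give a specified value of $a'$. Thus
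$$\varphi_I(y)\le B^{2k}y^3\Bigl(\sum_{a\ge0}B^{-a}y^{3a/2}\Bigr)^2,$$
and summing the series gives the result. $\square$

We shall take $y=1/q$, so the condition for convergence is $q>B^{-2/3}$. This is exactly the critical vacancy probability found in [P] for base $B$ and a ratio of depth to scale equal to $3$.

*Proof of Theorem 1.1:* Define
$$Z=\sum_I\frac{\mathbf 1[I\text{ open}]}{\Pr[I\text{ open}]},$$
so that $\mathrm{Ex}[Z]=B^{2k}$. Distinct cells and blocks among those used by the itineraries have no common edges. The ratio
$$\frac{\Pr[I\text{ open},\ I'\text{ open}]}{\Pr[I\text{ open}]\Pr[I'\text{ open}]}$$
is therefore a product of factors, one for each cell or block that $I$ and $I'$ share. A shared cell contributes $1/\omega$.

In a shared block, $I$ and $I'$ require events $A$ and $A'$. These may be dependent, but each has probability at least $q$ by Lemma 2.1. The block thus contributes
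$$\frac{\Pr[A\cap A']}{\Pr[A]\Pr[A']}\le\frac1q.$$
By Proposition 2.2,
$$\mathrm{Ex}[Z^2]\le\omega^{-4}\sum_I\varphi_I(1/q)\le\frac{B^{4k}B^{3/2}}{\omega^4(1-B^{-1/4})^2}.$$
The Cauchy–Schwarz inequality then gives
$$\Pr[Z>0]\ge\frac{\mathrm{Ex}[Z]^2}{\mathrm{Ex}[Z^2]}\ge\omega^4B^{-3/2}(1-B^{-1/4})^2.$$
The right-hand side does not depend on $k$, $z$ or $z'$, so it is a lower bound for every $\tau_{hk+2}$ with $k\ge1$. The remaining heights are covered by (2.1). $\square$

## 3. The Routing Complexity

We now turn Theorem 1.1 into an algorithm. We continue to assume $\theta>0$, we take $n$ to be large, and we allow constants to depend on $H$ and $p$.

Two inputs of a box can be joined through a common output, and two outputs through a common input. By Harris's inequality, *any two terminals of a box are joined in it with probability at least $\tau^2$*. We shall also use the fact that, for a random variable $0\le V\le M$,
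$$\mathrm{Ex}[V]\ge aM\quad\text{implies}\quad\Pr[V\ge aM/2]\ge a/2.\tag{3.1}$$

**Lemma 3.1:** *Let $X$ be a box over $(t-r,t]$, let $Y$ be the box over $(t-r,t+r]$ containing it, and let $m\ge1$. Except with probability at most*
$$b^{2r}\bigl(2b^r(1-\tau^2)^m+(1-\tau^2)^{b^r-1}\bigr),$$
*all clusters of $X$ containing at least $m$ outputs of $X$ lie in one cluster of $Y$.*

*Proof:* The box $Y$ is the union of $b^r$ lower boxes over $(t-r,t]$, one of which is $X$, and $b^r$ upper boxes over $(t,t+r]$. Each lower box meets each upper box in exactly one vertex.

Condition on the edges of $X$. Fix two of the clusters in question, and let $U$ and $U'$ be their sets of outputs. Let $X'\ne X$ be a lower box. The vertices of $U$ lie in distinct upper boxes. Each is independently joined, within its upper box, to an output of $X'$ with probability at least $\tau^2$. The same is true of $U'$. So except with probability $2b^r(1-\tau^2)^m$, every $X'\ne X$ has an output joined to $U$, and an output joined to $U'$, through upper boxes.

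Now condition also on the upper boxes, and select two such outputs in each $X'\ne X$. They are joined in $X'$ with probability at least $\tau^2$, independently for the $b^r-1$ choices of $X'$. One success connects the two clusters. There are at most $b^{2r}$ pairs of clusters to consider. $\square$

We next lay out the boxes in which the algorithm will search. Put
$$J=\lfloor(\log_bn)/20\rfloor.$$
In $W_n$ we may assume, by rotation, that $u=(x,0)$ and $v=(y,d)$ with $0\le d<n$. Put $L=n+d$. For each integer $t$, let $\pi_t$ be the vertex of rank $t$ modulo $n$ whose digits are
$$x\ \ (t\le0),\qquad y_1\cdots y_tx_{t+1}\cdots x_n\ \ (0\le t\le n),\qquad y\ \ (t\ge n).$$
Thus $\pi_0=u$ and $\pi_L=v$, and $\pi_{t-1}$ and $\pi_t$ lie in a common cell of stage $t$.

Boxes of height less than $n$ are defined in $W_n$ just as in $\Lambda$. Let $X(t,r)$ and $Y(t,r)$ be the boxes over $(t-r,t]$ and $(t-r,t+r]$ that contain $\pi_t$. Then
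$$Y(t',r')\subseteq Y(t,r)\ \text{ if }\ |t-t'|\le r-r',\qquad\text{and}\qquad Y(t,j)=X(t+j,2j).\tag{3.2}$$

The map $f(x,t)=x_{t+1}\cdots x_{t+n}$, with subscripts modulo $n$, carries the cells of $W_n$ onto those of $S_n$. It is a bijection on each rank. For a pair $(u,v)$ in $S_n$, we perform the preceding construction for $(u,0)$ and $(v,0)$, so that $L=n$. We then replace all the vertices and boxes by their images under $f$.

**Lemma 3.2:** *Let $(u,v)$ be regular. Each $Y(t,4J)$ with $0\le t\le L$ is an isomorphic copy of a box of $\Lambda$, and shares edges with only $O(J)$ of the others. Only its terminals are incident with edges outside it. In $S_n$, the boxes $Y(0,4J)$ and $Y(L,4J)$ are disjoint.*

*Proof:* In $W_n$ the boxes have height $8J<n$. Two of them can share edges only if their indices differ by less than $8J$ modulo $n$.

For $S_n$, consider a vertex of $Y(t,4J)$ before $f$ is applied, and let $m\in[t-4J,t+4J]$ be its rank before reduction modulo $n$. For $8J<i\le n-8J$, its digit in position $m+i$ agrees with that of $\pi_t$, which is the $(m+i)$-th letter of $uv$. The middle $n-16J$ letters of its image thus occur in $uv$ starting at position $m+8J+1$. By regularity, the image determines $m$. Since $f$ is injective on each rank, it is injective on each box, and boxes with disjoint ranges of ranks have disjoint images.

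Finally, in both networks each vertex is an input of one cell and an output of one cell. For a vertex that is not a terminal, both cells belong to the box. $\square$

All the boxes used below lie within those of Lemma 3.2.

A cluster of a box of height $r$ is *heavy* if it contains at least $r^2$ outputs of that box. For $-J\le t\le L+J$ and $2\le r\le3J$, call the pair $(t,r)$ *good* if the following two conditions hold, and *bad* otherwise.

I. The box $X(t,r)$ has a heavy cluster.

II. All heavy clusters of $X(t,r)$, $X(t,r-1)$ and $X(t-1,r-1)$ lie in one cluster of $Y(t,r)$.

These conditions depend only on the edges of $Y(t,r)$.

**Lemma 3.3:** *There is a constant $\gamma>0$ such that, for all sufficiently large $r$, the pair $(t,r)$ is bad with probability at most $e^{-\gamma r^2}$.*

*Proof:* The top $\lceil r/2\rceil$ stages of $X(t,r)$ form $b^{\lfloor r/2\rfloor}$ disjoint boxes. Fix an input in each. By Theorem 1.1 and (3.1), each of these inputs is independently joined to at least $\tau b^{r/2}/2\ge r^2$ outputs with probability at least $\tau/2$. So I fails with probability at most $(1-\tau/2)^{b^{\lfloor r/2\rfloor}}$.

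For II, put $m=\omega r^2/4$. A heavy cluster of $X(t,r)$ or $X(t,r-1)$ contains at least $m$ outputs of $X(t,r)$.

Now condition on the edges of $X(t-1,r-1)$, and consider one of its at most $b^r$ heavy clusters. The outputs in this cluster lie in distinct cells of stage $t$, and there are at least $(r-1)^2$ of them. By Chernoff's inequality, at least $m$ of these cells are intact, except with probability $e^{-\Omega(r^2)}$.

Thus, except with probability $b^re^{-\Omega(r^2)}$, every cluster mentioned in II lies in a cluster of $X(t,r)$ containing at least $m$ outputs. An application of Lemma 3.1 finishes the proof. $\square$

**Lemma 3.4:** *Suppose that $0\le t-t'\le r-r'$, and that every pair in $[t',t]\times[r',r]$ is good. Then $X(t',r')$ and $X(t,r)$ have heavy clusters, and all of these lie in one cluster of $Y(t,r)$.*

*Proof:* Move from $(t',r')$ to $(t,r)$ by steps $(0,1)$ and $(1,1)$. Condition I supplies a heavy cluster at each pair visited, and II joins those at consecutive pairs. By (3.2), all these connections lie in $Y(t,r)$. $\square$

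The ends of the route need separate treatment. For $z\in\{0,L\}$, say that $\pi_z$ *escapes* if it is joined in $Y(z,J)$ to a terminal of that box. The probability of escaping is at least $\theta$, and tends to $\theta$ as $n\to\infty$. Say that $\pi_z$ is *attached* if its cluster in $Y(z,j)$ is heavy for some $j$ with $J/2<j\le J$.

**Lemma 3.5:** *For some constant $\delta>0$, the probability that $\pi_z$ escapes but is not attached is $O(n^{-\delta})$.*

*Proof:* Write $Y_j=Y(z,j)$. Let $J/2\le j<J$, condition on the edges of $Y_j$, and suppose that $\pi_z$ is joined in $Y_j$ to a terminal $w$.

The box $Y_{j+1}$ consists of a bottom stage, a top stage, and $b^2$ disjoint boxes of height $2j$ between them, one of which is $Y_j$. The vertex $w$ lies in a cell of the bottom or top stage. This cell also contains a terminal $w'$ of another of the $b^2$ boxes, say $Y'$.

Let $V$ count the outputs $w''$ of $Y'$ for which the cell just mentioned is intact, $w'$ is joined to $w''$ in $Y'$, and the cell of the top stage containing $w''$ is intact. These events involve no edge of $Y_j$. Harris's inequality gives
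$$\mathrm{Ex}[V]\ge\omega^2\tau^2b^{2j},$$
and $V\le b^{2j}$. Put $c=\omega^2\tau^2/2$. By (3.1), we have $V\ge cb^{2j}\ge(2j+2)^2$ with probability at least $c$.

Distinct vertices $w''$ lie in distinct cells of the top stage. So the cluster of $\pi_z$ in $Y_{j+1}$ is heavy with conditional probability at least $c$.

If $\pi_z$ escapes, it is joined to a terminal in every $Y_j$ with $j\le J$. Exposing these boxes in turn, we find that the probability in question is at most $(1-c)^{\lfloor J/2\rfloor}$. $\square$

Put $K=2b^{40}$. Fix a constant $r_0\ge2$ so large that Lemma 3.3 applies for $r\ge r_0$, and that
$$\sum_{r\ge r_0}K^{4r}e^{-\gamma r^2}\le1,\qquad(s+1)^2e^{-\gamma s^2}\le b^{-40s}\quad(s\ge r_0).\tag{3.3}$$
Call an index $t$ *clean* if $(t,r)$ is good for all $r_0\le r\le2J$.

For $1\le t\le L$, let $s_t$ be the least $s\in[r_0,J]$ such that $[t-s,t-1]$ contains a clean index and every pair in $[t-s,t]\times[s,2s]$ is good. If there is no such $s$, put $s_t=J+1$. The variable $s_t$ depends only on the edges of $Y(t,3J)$.

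**Lemma 3.6:** *For $r_0\le s\le J$, we have $\Pr[s_t>s]\le2b^{-40s}$.*

*Proof:* By Lemma 3.3 and (3.3), the rectangle $[t-s,t]\times[s,2s]$ contains a bad pair with probability at most $b^{-40s}$.

Suppose that no index in $[t-s,t-1]$ is clean. For each such index $t'$, choose a bad pair $(t',r')$ with $r_0\le r'\le2J$. Examine these pairs in order of decreasing $r'$, retaining a pair whenever its interval $(t'-r',t'+r']$ is disjoint from the intervals of those already retained. Let the retained pairs be $(t_i,r_i)$. Every index in $[t-s,t-1]$ is at distance less than $2r_i$ from some $t_i$, so
$$s\le4\sum_ir_i.$$

Pairs with disjoint intervals depend on disjoint sets of edges within $Y(t,3J)$, and so are bad independently. Summing over all possible retained families, we bound the probability that there is no clean index by
$$K^{-s}\sum_{\text{families}}\ \prod_iK^{4r_i}e^{-\gamma r_i^2}\le K^{-s}\Bigl(1+\sum_{r\ge r_0}K^{4r}e^{-\gamma r^2}\Bigr)^s\le(2/K)^s=b^{-40s}.\qquad\square$$

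To *flood* a subgraph is to probe its unprobed edges incident with reached vertices until no such edge remains. After this has been done, every cluster of the subgraph containing a reached vertex is completely reached and known. The algorithm has three phases, and halts whenever it reaches $v$.

1. Flood $Y(0,4J)$.
2. For $t=1,\ldots,L$, perform the following *step* $t$. Flood $Y(t,r)$ for $r=r_0,r_0+1,\ldots,2J$, ending the step as soon as a flooding leaves a heavy cluster of $X(t,r)$ reached.
3. Flood $Y(L,4J)$.

If $v$ has still not been reached, the algorithm floods the whole network. It therefore finds a path whenever one exists. The test in step $t$ needs no further probes, since $X(t,r)\subseteq Y(t,r)$.

**Proposition 3.7:** *There are constants $C,\delta>0$ such that the following holds except with probability $O(n^{-\delta})$. If $u$ and $v$ both escape, then $v$ is reached within the three phases, after at most $Cn$ probes.*

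*Proof:* We show first that the following four statements hold except with probability $O(n^{-\delta})$.

(a) Each of $u$ and $v$ is attached if it escapes.

(b) Every pair in $[-J,L+J]\times[J,3J]$ is good.

(c) We have $s_t\le J$ for all $1\le t\le L$.

(d) We have $\sum_{1\le t\le L}b^{6s_t}\le C'n$, for a suitable constant $C'$.

Statement (a) is Lemma 3.5. By Lemma 3.3, (b) fails with probability $O(nJe^{-\gamma J^2})=O(1/n)$. By Lemma 3.6, (c) fails with probability $O(nb^{-40J})=O(1/n)$.

Lemma 3.6 also gives $\mathrm{Ex}[b^{12s_t}]=O(1)$. By Lemma 3.2, each $s_t$ is independent of $s_{t'}$ for all but $O(J)$ indices $t'$. The sum in (d) therefore has mean $O(n)$ and variance $O(nJ)$. Chebyshev's inequality shows that (d) fails with probability $O(J/n)$.

Now assume (a) through (d), and suppose that $u$ and $v$ escape. The rest of the argument is deterministic. We first establish a statement about the ends:

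$(*)$ *If $z\in\{0,L\}$ and $t'\in[z-J,z]$ is clean, then every heavy cluster of $X(t',r_0)$ is joined to $\pi_z$ in $Y(z,4J)$.*

By (a) and (3.2), $\pi_z$ lies in a heavy cluster of $X(z+j,2j)$ for some $J/2<j\le J$. By (b) and Lemma 3.4, the heavy clusters of $X(z+j,2j)$ and of $X(t',J)$ are all joined to those of $X(z+j,3J)$. These connections lie in $Y(z+j,3J)\subseteq Y(z,4J)$. Since $t'$ is clean, Lemma 3.4 also joins the heavy clusters of $X(t',r_0)$ to those of $X(t',J)$ within $Y(t',J)\subseteq Y(z,4J)$. This proves $(*)$.

We next prove, by induction on $t\ge0$, that after step $t$ the heavy clusters of $X(t',r_0)$ have been reached for every clean $t'\in[-J,t]$. Here step $0$ means the first phase, for which the assertion follows from $(*)$.

Let $t\ge1$, put $s=s_t$, and take a clean index $t'\in[t-s,t-1]$. A heavy cluster of $X(t',r_0)$ has already been reached. By Lemma 3.4, it is joined in $Y(t',s)$ to a heavy cluster of $X(t',s)$. By the same lemma and the definition of $s_t$, this is joined in $Y(t,2s)$ to a heavy cluster of $X(t,2s)$. Since $Y(t',s)\subseteq Y(t,2s)$, step $t$ ends at some $r\le2s_t$, with a heavy cluster of $X(t,r)$ reached.

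If $t$ is clean, Lemma 3.4 joins this cluster in $Y(t,r)$ to every heavy cluster of $X(t,r_0)$. These have then been reached in the flooding of $Y(t,r)$, and the induction is complete.

By (c), there is a clean index $t'\in[L-J,L-1]$. A heavy cluster of $X(t',r_0)$ is reached by the end of the second phase. By $(*)$ with $z=L$, the third phase reaches $v$.

It remains to count the probes. A box of height $r$ has $e_Hrb^{r-1}$ edges. The first and third phases thus use $O(Jb^{8J})=O(n^{1/2})$ probes. Step $t$ probes only edges of $Y(t,2s_t)$, of which there are at most $e_Hb^{6s_t}$. By (d), the total is $O(n)$. $\square$

*Proof of Theorem 1.2:* By Harris's inequality, $u$ and $v$ both escape with probability at least $\theta^2$. By Proposition 3.7, they are joined with probability at least $\theta^2-O(n^{-\delta})$.

Suppose that they are joined but do not both escape. If $u$ does not escape, their common cluster lies in $Y(0,J)$. If $v$ does not escape, it lies in $Y(L,J)$, which must then contain $u$. This is impossible in $S_n$ by Lemma 3.2, and in $W_n$ it implies $Y(L,J)\subseteq Y(0,2J)$. In either case, the first phase reaches $v$.

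So the probability that $u$ and $v$ are joined and the algorithm uses more than $Cn$ probes is $O(n^{-\delta})$. Dividing by the probability that they are joined gives the theorem. $\square$

*Proof of Corollary 1.3:* Whether a vertex escapes depends only on the box of height $2J$ centered at it. Neither this notion nor Lemma 3.2 requires $\theta>0$.

Choose $u$ and $v$ independently and uniformly. With probability $1-o(1)$, the pair is regular and the two boxes have no common edge. The fraction of vertices that escape therefore has mean $\theta+o(1)$ and second moment $\theta^2+o(1)$, so it tends to $\theta$ in probability. A vertex that does not escape lies in a cluster of size $O(n^{1/2})=o(N)$. This proves the upper bound, and settles the case $\theta=0$.

If $\theta>0$, Proposition 3.7 shows that the expected number of pairs of escaping vertices that are not joined is $o(N^2)$. With probability tending to $1$, a single cluster therefore contains all but $o(N)$ of the escaping vertices. $\square$

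## 4. Conclusion

In wrapped butterfly, cube-connected-cycles, de Bruijn and shuffle-exchange networks, a path can be found locally with a number of probes proportional to the diameter whenever there is a giant component. In particular, typical distances within that component are $O(\log N)$ throughout the supercritical range. The argument never changes $p$, and needs no information about the value of $p_c$.

The constants are not explicit, because Lemma 2.1 rests on the qualitative uniqueness of the infinite cluster. It would be interesting to know how the best constant $C$ grows as $p$ decreases to $p_c$.

Theorem 1.2 bounds the number of probes with high probability, and makes no assertion about its expectation. The target may occasionally lie at the end of a long, thin branch of the giant component, whose point of attachment a local algorithm cannot see. We do not know whether the expectation is polynomial in $\log N$ near $p_c$. We have also not treated the irregular pairs in $S_n$, which include those involving words of short period.
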